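\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title[Spectral comparison and the Shilov boundary]{Spectral comparison of elements in Banach algebras and the Shilov boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ and $b$ be elements of a Banach algebra $A$, and let $r$ denote the spectral radius. Bre\v sar and \v Spenko asked how $a$ and $b$ are related if $r(ax)\le r(bx)$ for all $x\in A$, and gave the answer for prime $C^*$-algebras. We give it for all Banach algebras. We show that $A$ has a Shilov boundary, that is, a smallest closed set of primitive ideals on which every element attains its spectral radius. The inequality holds if and only if, modulo each ideal in this boundary, $a=\lambda b$ for a scalar $\lambda$ with $|\lambda|\le1$. If $A$ is primitive, it holds if and only if $a=\lambda b$ with $|\lambda|\le 1$. For semisimple $A$ we also prove that $\sigma(ax)\subseteq\sigma(bx)\cup\{0\}$ for all $x\in A$ if and only if $aA(b-a)=\{0\}$, which confirms a conjecture of Tour\'e, Schulz and Brits.
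\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} 46H05, 46H10, 46H15, 47A10.}
\maketitle

\section{Introduction}

Throughout the paper, Banach algebras are complex and unital, with $\|1\|=1$. The symbols $\sigma(x)$, $r(x)$, $Z(A)$ and $\Prim A$ stand for the spectrum, the spectral radius, the center and the set of primitive ideals. For a closed ideal $I$, the expressions $\sigma(x+I)$, $r(x+I)$ and $\|x+I\|$ refer to the quotient algebra $A/I$.

In \cite{BS}, Bre\v sar and \v Spenko investigated how much the spectra of the products $ax$, $x\in A$, reveal about an element $a$ of a semisimple Banach algebra $A$. They showed that in a $C^*$-algebra these spectra determine $a$. Braatvedt and Brits \cite{BB} proved the same for every semisimple Banach algebra. Matters are less clear when equality of spectra is relaxed to a one-sided comparison, and this leads to two problems.

\begin{problem}\label{P1}
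Describe the pairs $a,b$ in a semisimple Banach algebra $A$ for which
\begin{equation}\label{inc}
\sigma(ax)\subseteq\sigma(bx)\cup\{0\}\quad\mbox{for all $x\in A$.}
\end{equation}
\end{problem}

For $C^*$-algebras this was done by Alaminos, Bre\v sar, Extremera, \v Spenko and Villena \cite[Theorem 2.3]{ABESV}: \eqref{inc} means that $a=zb$ for a central projection $z$ of the second dual $A''$. In general, Tour\'e, Schulz and Brits \cite{TSB} showed that \eqref{inc} implies $axb=bxa$ for all $x$, and that it forces $a=0$ or $a=b$ if $A$ is prime and centrally closed. They asked whether \eqref{inc} is always equivalent to $aA(b-a)=\{0\}$, and conjectured that the alternative $a=0$ or $a=b$ characterizes prime algebras. Section \ref{S2} contains a short proof of both statements.

Our main subject is the following, much weaker, condition. It was proposed in \cite[Problem 1.2]{BS}.

\begin{problem}\label{P2}
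Describe the pairs $a,b$ in a semisimple Banach algebra $A$ for which
\begin{equation}\label{sr}
r(ax)\le r(bx)\quad\mbox{for all $x\in A$.}
\end{equation}
\end{problem}

If $b=1$, then $a$ is central by a theorem of Pt\'ak \cite{Ptak}. Bre\v sar and \v Spenko proved that in a prime $C^*$-algebra \eqref{sr} implies $a=\lambda b$ with $|\lambda|\le1$ \cite[Theorem 3.7]{BS}. Two further cases were settled later. In an arbitrary $C^*$-algebra, \eqref{sr} means that $a=zb$ for a central $z\in A''$ with $\|z\|\le1$ \cite[Theorem 3.6]{ABESV}. In a prime semisimple Banach algebra with nonzero socle it again means that $a=\lambda b$ with $|\lambda|\le 1$, as shown by Schulz and Brits \cite[Theorem 3.9]{SB}. These results depend on an involution or on finite rank elements. As far as we know, the problem has remained open even for simple Banach algebras.

In Section \ref{S3} we solve Problem \ref{P2} with no restriction on $A$, $a$ or $b$. We first show that \eqref{sr} makes $a$ and $b$ linearly dependent in every irreducible representation, which settles the primitive case. In general one cannot have $a=\lambda b$ with $|\lambda|\le 1$ in every irreducible representation: the pair $a=1$, $b=z$ in the disc algebra satisfies \eqref{sr}. To single out the relevant representations we extend Shilov's theorem to noncommutative algebras. With respect to a topology introduced by Somerset \cite{Som}, there is a smallest closed set $\partial A\subseteq\Prim A$ such that
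$$
r(x)=\max_{P\in\partial A}r(x+P)\quad\mbox{for all $x\in A$}
$$
(Theorem \ref{Shilov}). It is the usual Shilov boundary if $A$ is commutative, and all of $\Prim A$ if $A$ is a $C^*$-algebra. Our main result, Theorem \ref{Main}, states that \eqref{sr} holds if and only if
$$
\mbox{\em for each $P\in\partial A$ there is $\lambda_P\in\CC$ with $|\lambda_P|\le1$ and $a-\lambda_Pb\in P$.}
$$
Equivalently, $a=ub$ for a central contraction $u$ in a certain Banach algebra which depends only on $A$, and in which $A$ embeds with no change of the spectral radius.

In Section \ref{S4} we apply this to surjective maps preserving the spectral radius of triple products. These were treated in \cite{BS} when the range is a prime $C^*$-algebra; we allow arbitrary Banach algebras.

\section{The condition $\sigma(ax)\subseteq\sigma(bx)\cup\{0\}$}\label{S2}

\subsection{Irreducible representations}
Irreducibility is meant in the algebraic sense. Up to equivalence, an irreducible representation $\pi$ of $A$ is the natural continuous representation on the Banach space $X=A/L$, where $L$ is a maximal left ideal. We abbreviate $\pi(x)\xi$ to $x\xi$. Every eigenvalue of $\pi(x)$ lies in $\sigma(x+\ker\pi)\subseteq\sigma(x)$.

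The following standard facts will be used freely (see \cite{Aup}). We have $\sigma(xy)\cup\{0\}=\sigma(yx)\cup\{0\}$, and so $r(xy)=r(yx)$. If $A$ is semisimple and $r(cx)=0$ for all $x\in A$, then $c=0$. If $\xi_1,\dots,\xi_n\in X$ are linearly independent and $\eta_1,\dots,\eta_n\in X$ are arbitrary, then some $y\in A$ satisfies $y\xi_i=\eta_i$ for all $i$ (Jacobson's density theorem). If the $\eta_i$ are also linearly independent, then $y$ can be chosen invertible (Sinclair's theorem \cite[Corollary 4.2.6]{Aup}). The next lemma is equally well known.

\begin{lemma}\label{Lrep}
Let $A$ be a Banach algebra and let $x\in A$.
\begin{enumerate}
\item[(a)] $\sigma(x)=\bigcup_{P\in\Prim A}\sigma(x+P)$.
\item[(b)] For every proper closed ideal $I$ there is an irreducible representation $\pi$ with $I\subseteq\ker\pi$ such that $\pi(x)$ has an eigenvalue of modulus $r(x+I)$. In particular, $r(x+\ker\pi)=r(x+I)$.
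\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element that is invertible modulo each primitive ideal lies in no maximal left ideal, so it has a left inverse. The same reasoning applies to this left inverse, and hence the element is invertible.

(b) Take $\mu\in\sigma(x+I)$ of maximal modulus. Being a boundary point of the spectrum, $\mu$ has the property that $x-\mu+I$ is not left invertible. Thus $I+A(x-\mu)$ lies in a maximal left ideal $L$. The representation on $A/L$ annihilates $I$, and $x(1+L)=\mu(1+L)$.
\end{proof}

\subsection{The general case}
The idea is to test \eqref{inc} on elements $x$ for which $1-xb$ is an exponential. An element of this type was used in the proof of \cite[Theorem 2.8]{TSB}, where $a$ is assumed to be a scalar multiple of $b$. The implication (iii)$\Longrightarrow$(i) below is \cite[Proposition 2.1]{TSB}.

\begin{theorem}\label{Tinc}
For elements $a,b$ of a semisimple Banach algebra $A$, the following are equivalent:
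\begin{enumerate}
\item[(i)] $\sigma(ax)\subseteq\sigma(bx)\cup\{0\}$ for all $x\in A$.
\item[(ii)] Every primitive ideal contains $a$ or $b-a$.
\item[(iii)] $ax(b-a)=0$ for all $x\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Primitive ideals are prime and have zero intersection, so (ii) and (iii) are equivalent. Lemma \ref{Lrep}(a) shows that (ii) implies (i).

(i)$\Longrightarrow$(ii). Let $g$ be the entire function $g(z)=(1-e^z)/z$, with $g(0)=-1$. Given $y\in A$, put $x=g(yb)y$. Then $1-xb=e^{yb}$ is invertible, and hence so is $1-xa$ by (i).

Let $\pi$ be an irreducible representation on $X$, and let $\xi\in X$ satisfy $a\xi\ne0$. If $ya\xi=\alpha\xi$ and $yb\xi=\beta\xi$ for some $y\in A$ and $\alpha,\beta\in\CC$, then the corresponding $x$ satisfies $xa\xi=\alpha g(\beta)\xi$. Therefore
\begin{equation}\label{omit}
\alpha g(\beta)\ne1.
\end{equation}
If $b\xi=0$ or $b\xi\notin\CC a\xi$, the density theorem allows us to take $\alpha=-1$ and $\beta=0$, which violates \eqref{omit}. Thus $b\xi=\mu a\xi$ with $\mu\ne0$. Now $\alpha$ can be prescribed arbitrarily, and $\beta=\mu\alpha$. So \eqref{omit} says that $e^{\mu\alpha}\ne1-\mu$ for all $\alpha\in\CC$, whence $\mu=1$.

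We have shown that $X=\ker\pi(a)\cup\ker\pi(b-a)$. A vector space is not the union of two proper subspaces, so $\pi(a)=0$ or $\pi(b-a)=0$.
\end{proof}

Comparing (iii) with the definition of primeness, we obtain the statement conjectured at the end of \cite[Section 2]{TSB}.

\begin{corollary}
A semisimple Banach algebra is prime if and only if the only pairs satisfying \eqref{inc} are those with $a=0$ or $a=b$.
\end{corollary}

\section{The condition $r(ax)\le r(bx)$}\label{S3}

\subsection{The primitive case}
The density theorem produces eigenvalues, and thus lower bounds for $r(ax)$, but it gives no upper bounds for $r(bx)$. We therefore need a way to vary $x$ that keeps $r(bx)$ fixed. Conjugation by exponentials is a classical device for such purposes; in \cite[Theorem 2.2]{TSB} it is applied with exponents commuting with $b$. We use instead two different exponentials, $e^{yb}$ and $e^{by}$, which are intertwined by $b$ for every $y\in A$.

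\begin{theorem}\label{Tdep}
Let $A$ be a Banach algebra, and suppose that $a,b\in A$ satisfy $r(ax)\le r(bx)$ for all invertible $x\in A$. Then $\pi(a)$ and $\pi(b)$ are linearly dependent for every irreducible representation $\pi$ of $A$.
\end{theorem}

\begin{proof}
Let $\pi$ act on $X$. We proceed in three steps.
\smallskip

{\bf Claim 1:} {\em $r\bigl(te^{-by}ae^{yb}\bigr)\le r(bt)$ for all $y\in A$ and all invertible $t\in A$.}
\smallskip

The element $x=e^{yb}te^{-by}$ is invertible. Since $be^{yb}=e^{by}b$, we have $bx=e^{by}(bt)e^{-by}$. Hence
$$
r\bigl(te^{-by}ae^{yb}\bigr)=r(ax)\le r(bx)=r(bt).
$$

{\bf Claim 2:} {\em For each $\xi\in X$, the vectors $a\xi$ and $b\xi$ are linearly dependent.}
\smallskip

Assume they are independent. Fix an invertible $t$ with $ta\xi=\xi$. For a positive integer $n$, choose $y$ with $ya\xi=0$ and $yb\xi=n\xi$. Then $e^{yb}\xi=e^n\xi$ and $e^{-by}a\xi=a\xi$, so that
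$$
te^{-by}ae^{yb}\xi=e^n\xi.
$$
Claim 1 gives $e^n\le r(bt)$. This is impossible for large $n$, because $t$ does not depend on $n$.
\smallskip

{\bf Claim 3:} {\em $\pi(a)$ and $\pi(b)$ are linearly dependent.}
\smallskip

Assume they are not. By Claim 2, the linear subspace
$$
W=\{(a\xi,b\xi):\xi\in X\}\subseteq X\oplus X=\CC^2\otimes X
$$
consists of simple tensors. By assumption, there is no $c\in\CC^2$ with $W\subseteq c\otimes X$. So $W$ contains nonzero tensors $c\otimes\zeta$ and $c'\otimes\zeta'$ with $c,c'$ linearly independent. Their sum is simple, which forces $\zeta'\in\CC\zeta$. Hence $\CC^2\otimes\zeta\subseteq W$, and there exist $\xi,\eta\in X$ with
$$
a\xi=0,\quad b\xi=\zeta,\qquad a\eta=\zeta,\quad b\eta=0.
$$
Fix an invertible $t$ with $t\zeta=\xi$. For a positive integer $n$, choose $y$ with $y\zeta=n\eta$. Then $yb\xi=n\eta$, $yb\eta=0$ and $by\zeta=0$. It follows that $e^{yb}\xi=\xi+n\eta$ and $e^{-by}\zeta=\zeta$, and therefore
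$$
te^{-by}ae^{yb}\xi=n\xi.
$$
For large $n$ this again contradicts Claim 1.
\end{proof}

\begin{corollary}\label{Cprim}
Let $A$ be a semisimple Banach algebra and let $a,b\in A$ satisfy \eqref{sr}. Then $axb=bxa$ for all $x\in A$. If $A$ is primitive, or if $A$ is prime with extended centroid $\CC$, then $a=\lambda b$ for some $\lambda\in\CC$ with $|\lambda|\le1$.
\end{corollary}

\begin{proof}
By Theorem \ref{Tdep}, every irreducible representation annihilates $axb-bxa$. This proves the first assertion.

If $A$ is primitive, Theorem \ref{Tdep} applied to a faithful irreducible representation shows that $a$ and $b$ are linearly dependent. In the other case this follows from Martindale's theorem \cite{Mart}: elements of a prime ring satisfying $axb=bxa$ for all $x$ are linearly dependent over the extended centroid. If $b=0$, then $a=0$ by \eqref{sr}. Otherwise $a=\lambda b$, and choosing $x$ with $r(bx)>0$ we get $|\lambda|\le1$.
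\end{proof}

Prime $C^*$-algebras have extended centroid $\CC$ \cite[Proposition 2.2.10]{AM}, and prime algebras with nonzero socle are primitive. Thus Corollary \ref{Cprim} covers both \cite[Theorem 3.7]{BS} and the result from \cite{SB} quoted in the introduction.

\subsection{Remarks on the prime case}
Primeness alone does not give linear dependence, even if the center is trivial.

\begin{example}\label{Ex}
Let $H$ be an infinite dimensional Hilbert space and let $K(H)$ be the algebra of compact operators on $H$. Let $A$ consist of the functions $z\mapsto\alpha1+f(z)$ on the closed unit disc, where $\alpha\in\CC$ and $f$ is a continuous $K(H)$-valued function that is holomorphic in the open disc. We give $A$ the supremum norm.

Each point evaluation is an irreducible representation on $H$. Hence $A$ is semisimple and $Z(A)=\CC1$. If $cAd=\{0\}$, then at each point either $c$ or $d$ vanishes, so $c=0$ or $d=0$ by analyticity. Thus $A$ is prime.

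Take $0\ne k\in K(H)$, and set $a(z)=k$ and $b(z)=zk$. The maximum principle gives $\|(ax)^n\|=\|(bx)^n\|$, and so $r(ax)=r(bx)$, for all $x\in A$. Nevertheless $a$ and $b$ are linearly independent. Moreover, evaluation at $0$ annihilates $b$ but not $a$.
\end{example}

Here $a(z)$ is a multiple of $b(z)$ by a scalar of modulus at most $1$ exactly when $|z|=1$. Our next task is to find a substitute for the unit circle in an arbitrary Banach algebra.

\subsection{The Shilov boundary}
Let $\cS$ be the set of all submultiplicative seminorms $p$ on $A$ with $p\le\|\cdot\|$, including the zero seminorm. By Tychonoff's theorem, $\cS$ is compact in the topology of pointwise convergence. The use of this space in the study of ideals goes back to Beckhoff \cite{Bec}. The pointwise supremum of any subset of $\cS$ belongs to $\cS$ (we put $\sup\emptyset=0$). If $p\in\cS$, then $\ker p$ is a closed ideal, and for every ideal $I$ the seminorm
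$$
x\mapsto p(x+I)=\inf\{p(x+w):w\in I\}
$$
belongs to $\cS$. For $F\subseteq\Prim A$ we put
$$
\|x\|_F=\sup_{P\in F}\|x+P\|,
$$
and we let $\cS(F)$ be the closure in $\cS$ of the set of seminorms $x\mapsto\|x+P\|$, $P\in F$.

We call $F$ {\em closed} if it contains every primitive ideal $Q$ such that $Q\supseteq\ker q$ for some $q\in\cS(F)$. Since $\cS(F\cup G)=\cS(F)\cup\cS(G)$, these sets are the closed sets of a topology. By passing to subnets that converge in $\cS$, one obtains an equivalent definition: $F$ is closed if it contains every $Q\in\Prim A$ for which there is a net $(P_i)$ in $F$ with
\begin{equation}\label{net}
\liminf_i\|x+P_i\|>0\quad\mbox{for all $x\notin Q$.}
\end{equation}
This is the definition of Somerset's topology $\tau_n$ \cite{Som} (see also \cite{FS}), applied here to primitive ideals only.

We call $F\subseteq\Prim A$ a {\em boundary} if for each $x\in A$ there is $P\in F$ with $r(x+P)=r(x)$. In that case $r(x)\le\|x\|_F$ for all $x$. By Lemma \ref{Lrep}, $\Prim A$ is a closed boundary. To verify that $F$ is a boundary it is enough to consider elements with $r(x)=1$. Indeed, the case $x=1$ shows that $F\ne\emptyset$, which takes care of the elements with $r(x)=0$.

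We need two lemmas. The first passes from norms to spectral radii.

\begin{lemma}\label{Lcomp}
Let $\mathcal F$ be a nonempty family of closed subsets of $\Prim A$ that contains the intersection of any two of its members. Suppose that $r(x)=1$ and that $\|x^n\|_F\ge1$ for all $n\ge1$ and all $F\in\mathcal F$. Then $r(x+Q)=1$ for some $Q\in\bigcap_{F\in\mathcal F}F$.
\end{lemma}

\begin{proof}
For $F\in\mathcal F$ and $k\ge0$ consider the compact set
$$
C(F,k)=\{q\in\cS(F):q(x^{2^k})\ge1\}.
$$
It is nonempty, because $q\mapsto q(x^{2^k})$ attains its maximum on $\cS(F)$ and this maximum is at least $\|x^{2^k}\|_F$. By submultiplicativity,
$$
C(F\cap G,\max\{k,l\})\subseteq C(F,k)\cap C(G,l).
$$
Hence some $q$ belongs to all these sets. The closed ideal $I=\ker q$ is proper, and $\|x^{2^k}+I\|\ge q(x^{2^k})\ge1$ for all $k$. Thus $r(x+I)=1$. Lemma \ref{Lrep}(b) gives a primitive ideal $Q\supseteq I$ with $r(x+Q)=1$. Each $F\in\mathcal F$ is closed and $q\in\cS(F)$, so $Q\in F$.
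\end{proof}

The second lemma adapts Shilov's device of multiplying by a high power of a peaking element. For $p\in\cS$ and $G\subseteq\Prim A$, define $p^G\in\cS$ by
$$
p^G(x)=\sup_{P\in G}p(x+P).
$$

\begin{lemma}\label{Lrepl}
Let $G$ be a boundary and let $p_1,\dots,p_m\in\cS$. If $r\le\max_j p_j$ on $A$, then $r\le\max_j p_j^G$ on $A$.
\end{lemma}

\begin{proof}
The seminorms can be replaced one at a time. So it suffices to prove that, for $p,q\in\cS$, the inequality $r\le\max\{p,q\}$ implies $r\le\max\{p^G,q\}$.

Suppose the latter fails. Then there is $y\in A$ with $r(y)=1$, $p^G(y)<1$ and $q(y)<1$. Choose $P\in G$ with $r(y+P)=1$, then $v\in y+P$ with $p(v)<1$, and finally $k\ge1$ with $q(y)^kq(v)<1$. Put $z_n=y^{kn}v^n$. Since $z_n+P=(y+P)^{(k+1)n}$, we have $r(z_n)\ge1$. On the other hand,
$$
q(z_n)\le\bigl(q(y)^kq(v)\bigr)^n\to0,\qquad p(z_n)\le\|y^{kn}\|\,p(v)^n\to0,
$$
where the second limit holds because $\|y^{kn}\|^{1/n}\to1$. This contradicts $r\le\max\{p,q\}$.
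\end{proof}

\begin{theorem}\label{Shilov}
In every Banach algebra $A$, the intersection $\partial A$ of all closed boundaries is a closed boundary.
\end{theorem}

\begin{proof}
It is enough to show that the intersection of two closed boundaries is a boundary. Indeed, Lemma \ref{Lcomp} then applies to the family of all closed boundaries and to every $x$ with $r(x)=1$.

So let $F$ and $G$ be closed boundaries, and assume that $F\cap G$ is not a boundary. Then there is $x\in A$ such that $r(x)=1$ and $r(x+Q)<1$ for all $Q\in F\cap G$.
\smallskip

{\bf Claim 1:} {\em For all $q\in\cS(F)$ and $q'\in\cS(G)$ there are $n\ge1$ and $v\in\ker q$ with $q'(x^n-v)<\frac13$.}
\smallskip

Let $J$ be the closure of $\ker q+\ker q'$. As $F$ and $G$ are closed, every primitive ideal containing $J$ belongs to $F\cap G$. By Lemma \ref{Lrep}(b), either $J=A$ or $r(x+J)<1$. In both cases $\|x^n+J\|<\frac13$ for some $n\ge 1$. Thus $\|x^n-v-v'\|<\frac13$ for some $v\in\ker q$ and $v'\in\ker q'$, and the claim follows.
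\smallskip

{\bf Claim 2:} {\em Each $q\in\cS(F)$ has an open neighborhood $V$ in $\cS$ such that the seminorm $p=\sup V$ satisfies $p^G(x^N)\le\frac23$ for some $N\ge1$.}
\smallskip

The inequality in Claim 1 is an open condition on $q'$, and $\cS(G)$ is compact. Hence there are $n_1,\dots,n_l\ge1$ and $v_1,\dots,v_l\in\ker q$ such that every $P\in G$ satisfies $\|x^{n_i}-v_i+P\|<\frac13$ for at least one $i$. Set
$$
V=\{s\in\cS: s(v_i)<\tfrac13\mbox{ for }i=1,\dots,l\},\qquad p=\sup V,\qquad N=n_1\cdots n_l.
$$
For $P\in G$ and a corresponding index $i$ we have
$$
p(x^{n_i}+P)\le p(v_i)+\|x^{n_i}-v_i+P\|\le\tfrac23.
$$
Since $n_i$ divides $N$, submultiplicativity gives $p(x^N+P)\le\frac23$. This proves Claim 2.
\smallskip

Cover $\cS(F)$ by finitely many such neighborhoods $V_1,\dots,V_m$, and let $p_j$ and $N_j$ be the associated seminorms and exponents. As $F$ is a boundary, $r\le\|\cdot\|_F\le\max_jp_j$. With $M=N_1\cdots N_m$, Lemma \ref{Lrepl} now yields the contradiction
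$$
1=r(x^M)\le\max_jp_j^G(x^M)\le\tfrac23.
$$
Hence $F\cap G$ is a boundary.
\end{proof}

We call $\partial A$ the {\em Shilov boundary} of $A$. It should not be confused with Arveson's Shilov boundary of an operator algebra \cite{Arv}, which is defined through matrix norms.

\begin{remark}\label{Rbd}
If $A$ is commutative, then $\|x+\ker\chi\|=|\chi(x)|$ for every character $\chi$, and $\cS(F)$ consists of the seminorms $|\chi|$ with $\chi$ in the Gelfand closure of $F$. So our topology is the Gelfand topology, and $\partial A$ is the classical Shilov boundary.

If $c$ belongs to every $P\in\partial A$, then $r(cx)=0$ for all $x\in A$. Therefore
\begin{equation}\label{zero}
\bigcap_{P\in\partial A}P=\{0\}\quad\mbox{if $A$ is semisimple.}
\end{equation}

If $A$ is a $C^*$-algebra, then $\partial A=\Prim A$. Indeed, by \eqref{zero} each $Q\in\Prim A$ is a hull-kernel limit of a net $(P_i)$ in $\partial A$. The functions $P\mapsto\|x+P\|$ are lower semicontinuous in the hull-kernel topology \cite[3.3.2]{Dix}, so \eqref{net} holds and $Q\in\partial A$.
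\end{remark}

\subsection{The general case}
Let $A_\partial$ be the Banach algebra of all bounded families $(x_P)_{P\in\partial A}$, $x_P\in A/P$, with the supremum norm. Define a homomorphism $\iota:A\to A_\partial$ by $\iota(x)=(x+P)_{P\in\partial A}$. Then
\begin{equation}\label{sand}
r(x)\le\|\iota(x)\|=\|x\|_{\partial A}\le\|x\|\quad\mbox{for all $x\in A$.}
\end{equation}
Applying this to the powers of $x$, we see that $\iota$ preserves the spectral radius. If $A$ is semisimple, $\iota$ is injective by \eqref{zero}.

We can now solve Problem \ref{P2}; semisimplicity is not needed. In (iv) below, $A_\partial$ takes over the role that $A''$ has in \cite[Theorem 3.6]{ABESV}. For $C^*$-algebras $\|\cdot\|_{\partial A}$ is the given norm, so the equivalence of (i) and (v) extends \cite[Lemma 3.2]{BS}.

\begin{theorem}\label{Main}
For elements $a,b$ of a Banach algebra $A$, the following are equivalent:
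\begin{enumerate}
\item[(i)] $r(ax)\le r(bx)$ for all $x\in A$.
\item[(ii)] $r(ax)\le r(bx)$ for all invertible $x\in A$.
\item[(iii)] For each $P\in\partial A$ there is $\lambda_P\in\CC$ with $|\lambda_P|\le1$ and $a-\lambda_Pb\in P$.
\item[(iv)] $\iota(a)=u\,\iota(b)$ for some $u\in Z(A_\partial)$ with $\|u\|\le1$.
\item[(v)] $\|yaz\|_{\partial A}\le\|ybz\|_{\partial A}$ for all $y,z\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Longrightarrow$(ii) and (iv)$\Longrightarrow$(v) are clear. For (iii)$\Longrightarrow$(iv), take $u=(\lambda_P1+P)_{P\in\partial A}$.

(v)$\Longrightarrow$(i). As in \cite[Lemma 3.2]{BS}, replace the factors $a$ in $(ax)^n$ by $b$ one at a time. Together with \eqref{sand} this gives
$$
r(ax)^n\le\|(ax)^n\|_{\partial A}\le\|(bx)^n\|_{\partial A}\le\|(bx)^n\|.
$$
Now take $n$th roots and let $n\to\infty$.

(ii)$\Longrightarrow$(iii). Put
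$$
E=\{P\in\Prim A: a-\lambda b\in P\mbox{ for some $\lambda\in\CC$ with }|\lambda|\le1\}.
$$
We shall show in four steps that $E$ is a closed boundary. This gives $\partial A\subseteq E$, which is (iii).
\smallskip

{\bf Claim 1:} {\em $E$ is closed.}
\smallskip

Let $q\in\cS(E)$ be the limit of the seminorms $\|\cdot+P_i\|$, where $a-\lambda_ib\in P_i$ and $|\lambda_i|\le1$. After passing to a subnet, $\lambda_i\to\lambda$ with $|\lambda|\le 1$. Since $\|a-\lambda b+P_i\|\le|\lambda_i-\lambda|\,\|b\|$, we get $q(a-\lambda b)=0$. So every primitive ideal containing $\ker q$ belongs to $E$.
\smallskip

{\bf Claim 2:} {\em If $w$ is invertible and $r(bw)>0$, then $r(bw)\le\|bw\|_E$.}
\smallskip

Choose $P\in\Prim A$ with $r(bw+P)=r(bw)$. Then $b\notin P$, so Theorem \ref{Tdep} gives $\lambda\in\CC$ with $a-\lambda b\in P$. From
$$
|\lambda|\,r(bw)=r(aw+P)\le r(aw)\le r(bw)
$$
we see that $|\lambda|\le1$. Thus $P\in E$, and $r(bw)\le\|bw+P\|\le\|bw\|_E$.
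\smallskip

{\bf Claim 3:} {\em If $x$ is invertible and $r(x)=1$, then $r(x+Q)=1$ for some $Q\in E$.}
\smallskip

By Lemma \ref{Lrep}(b) there are an irreducible representation $\pi$, a vector $\xi\ne0$ and a scalar $\mu$ such that $|\mu|=1$ and $x\xi=\mu\xi$. If $\pi(a)=\pi(b)=0$, we can take $Q=\ker\pi$. Otherwise pick $c\in\{a,b\}$ and a vector $\eta$ with $c\eta\ne0$. Choose invertible $s,t\in A$ such that $s\xi=\eta$ and $tc\eta=\xi$. Then $tcsx^n\xi=\mu^n\xi$. The elements $w_n=sx^nt$ are invertible, so (ii) and Claim 2 give
$$
1\le r(tcsx^n)=r(cw_n)\le r(bw_n)\le\|bsx^nt\|_E\le\|bs\|\,\|t\|\,\|x^n\|_E.
$$
Hence there is $\delta>0$ with $\|x^n\|_E\ge\delta$ for all $n\ge1$. Since $\|x^n\|_E^k\ge\|x^{nk}\|_E\ge\delta$ for all $k\ge 1$, we actually have $\|x^n\|_E\ge1$. By Claim 1 we may apply Lemma \ref{Lcomp} with $\mathcal F=\{E\}$, and this yields $Q$.
\smallskip

{\bf Claim 4:} {\em $E$ is a boundary.}
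\smallskip

Let $r(x)=1$. After multiplying $x$ by a unimodular scalar we may assume that $1\in\sigma(x)$. Then $x'=\frac13(2+x)$ is invertible, $r(x')=1$, and $1$ is the only point of modulus $1$ in $\sigma(x')$. By Claim 3, $1\in\sigma(x'+Q)$ for some $Q\in E$. Consequently $1\in\sigma(x+Q)$, and $r(x+Q)=1$.
\end{proof}

\subsection{Consequences}
We begin with the case of equality.

\begin{corollary}\label{Ceq}
Elements $a,b$ of a Banach algebra $A$ satisfy $r(ax)=r(bx)$ for all $x\in A$ if and only if for each $P\in\partial A$ there is $\lambda_P\in\CC$ with $|\lambda_P|=1$ and $a-\lambda_Pb\in P$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{Main}. Conversely, by the same theorem, for each $P\in\partial A$ we have $a-\lambda b\in P$ and $b-\mu a\in P$ with $|\lambda|,|\mu|\le1$. If $b\notin P$, then $\lambda\mu=1$, and so $|\lambda|=1$. If $b\in P$, then $a\in P$ and we may take $\lambda_P=1$.
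\end{proof}

Example \ref{Ex} shows that the central factor $u$ cannot always be found in $A$. It can if $b$ is invertible \cite[Theorem 3.1]{BS}, and in fact much less suffices.

\begin{corollary}
Let $A$ be a semisimple Banach algebra and let $a,b\in A$ satisfy \eqref{sr}. If $b$ lies in no proper two-sided ideal of $A$, then $a=ub$ for some $u\in Z(A)$ with $r(u)\le1$.
\end{corollary}

\begin{proof}
Write $1=\sum_{i=1}^n y_ibz_i$ and set $u=\sum_{i=1}^n y_iaz_i$. With $\lambda_P$ as in Theorem \ref{Main}(iii), we have $u-\lambda_P1\in P$ for all $P\in\partial A$. Hence $r(u)\le1$. The elements $a-ub$ and $ux-xu$, $x\in A$, lie in every $P\in\partial A$, so they vanish by \eqref{zero}.
\end{proof}

Finally we return to the question of when $a=b$. The {\em peripheral spectrum} of $x$ is the set of points of modulus $r(x)$ in $\sigma(x)$. It has been used to identify elements of uniform algebras and of algebras of operators; see \cite{ELL}. The next result shows that the hypothesis $\sigma(ax)=\sigma(bx)$, $x\in A$, studied in \cite{BS} and \cite{BB} can be reduced to a single common peripheral point for each $x$.

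\begin{corollary}
Let $A$ be a semisimple Banach algebra and let $a,b\in A$. If the peripheral spectra of $ax$ and $bx$ intersect for every $x\in A$, then $a=b$.
\end{corollary}

\begin{proof}
We have $r(ax)=r(bx)$ for all $x$. Let $\lambda_P$ be as in Corollary \ref{Ceq}, and suppose that $c=a-b\ne0$. Then $r(cx+P)>0$ for some $x\in A$ and $P\in\partial A$. Since $c+P=(\lambda_P-1)b+P$, the element $v=bxcx$ satisfies
$$
r(v)\ge r(v+P)=|\lambda_P-1|\,r(bx+P)^2>0.
$$
After multiplying $x$ by a scalar we may assume that $r(v)=1$ and $1\in\sigma(v)$.

Put $w=\frac12xcx(1+v)$. The peripheral spectrum of $bw=\frac12v(1+v)$ is $\{1\}$. By hypothesis, $r(aw)=1$ and $1\in\sigma(aw)$. Choose $Q\in\partial A$ with $r(1+aw+Q)=r(1+aw)=2$. Then $1\in\sigma(aw+Q)$. It follows that the unimodular number $\lambda_Q^{-1}$ lies in $\sigma(bw)$, so $\lambda_Q=1$. But then $c\in Q$, hence $w\in Q$, contrary to $1\in\sigma(aw+Q)$.
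\end{proof}

\section{A spectral characterization of projectively multiplicative maps}\label{S4}

Let $A_0$ and $A$ be Banach algebras. One motivation for Problem \ref{P2} in \cite{BS} was the study of surjective, not necessarily linear, maps $\varphi:A_0\to A$ such that
\begin{equation}\label{triple}
r\bigl(\varphi(x)\varphi(y)\varphi(z)\bigr)=r(xyz)\quad\mbox{for all $x,y,z\in A_0$.}
\end{equation}
When $A$ is a prime $C^*$-algebra, such a map is multiplicative up to unimodular scalars \cite[Corollary 4.4]{BS}. Using the substitutions from that proof together with Corollary \ref{Ceq}, we obtain a necessary and sufficient condition for arbitrary $A$.

\begin{corollary}
A surjective map $\varphi:A_0\to A$ between Banach algebras satisfies \eqref{triple} if and only if the following two conditions hold:
\begin{enumerate}
\item[(a)] $r(\varphi(x))=r(x)$ for all $x\in A_0$.
\item[(b)] For all $x,y\in A_0$ and $P\in\partial A$ there is $\lambda\in\CC$ with $|\lambda|=1$ and $\varphi(xy)-\lambda\varphi(x)\varphi(y)\in P$.
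\end{enumerate}
If $A$ is primitive, then \eqref{triple} implies that $\varphi(xy)=\lambda(x,y)\varphi(x)\varphi(y)$ for some scalars $\lambda(x,y)$ of modulus $1$.
\end{corollary}

\begin{proof}
For $c,d\in A$, write $c\sim d$ if $r(cw)=r(dw)$ for all $w\in A$. This is an equivalence relation. Moreover, $c\sim d$ implies $r(c)=r(d)$ and $vcw\sim vdw$ for all $v,w\in A$. By Corollary \ref{Ceq}, condition (b) says that $\varphi(xy)\sim\varphi(x)\varphi(y)$ for all $x,y\in A_0$.

If (b) holds, then $\varphi(x)\varphi(y)\varphi(z)\sim\varphi(xy)\varphi(z)\sim\varphi(xyz)$. Together with (a) this gives \eqref{triple}.

Conversely, assume \eqref{triple} and put $u=\varphi(1)$. The choice $x=y=z$ gives (a). Since $\varphi$ is surjective, comparing the triples $(1,y,z)$ and $(y,1,z)$ shows that $uw\sim wu$ for all $w\in A$. The triple $(1,1,z)$ and (a) show that $u^2\sim1$. Hence
$$
(uw)^2=u(wu)w\sim u^2w^2\sim w^2,
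$$
so $r(uw)=r(w)$ for all $w\in A$. That is, $u\sim1$. Comparing $(x,y,z)$ with $(1,xy,z)$, we conclude that
$$
\varphi(x)\varphi(y)\sim u\varphi(xy)\sim\varphi(xy),
$$
which is (b). If $A$ is primitive, Corollary \ref{Cprim} shows that each of $\varphi(xy)$ and $\varphi(x)\varphi(y)$ is a multiple of the other by a scalar of modulus at most $1$. The last assertion follows.
\end{proof}

\end{document}
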